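\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ben}{\begin{enumerate}[{\rm (1)}]}
\newcommand{\een}{\end{enumerate}}
\def\cG{\mathcal{G}}\def\cJ{\mathcal{J}}\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}\def\fF{\mathfrak{F}}
\def\sA{\mathsf{A}}\def\sL{\mathsf{L}}
\def\EE{\mathbb{E}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\e{\mathrm{e}}\def\d{\mathrm{d}}\def\i{\mathrm{i}}

\begin{document}
\title{Failure of the Entropic Fluctuation Theorems\\ in Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We study heat transport between the two halves of a translation invariant quantum spin chain prepared at different temperatures. For any two distinct positive temperatures we construct a time-reversal invariant nearest-neighbor chain whose time-averaged heat current has no limit. This chain has a continuum of non-equilibrium steady states and no Euler-scale energy profile, and its two-time measurement entropy production obeys no large deviation principle. We also prove that the steady heat current of a chain is uncomputable. The main tool is a reversible lattice gas in which the temperature difference itself clears a region of thermal noise.}

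\tableofcontents

\section{Introduction}

Benoist, Bruneau, Jak\v si\'c, Panati and Pillet~\cite{B3} proved the quantum Evans--Searles and Gallavotti--Cohen fluctuation theorems, and the stronger principle of regular entropic fluctuations (PREF), for a finite system weakly coupled to free Fermi gases. The underlying theory~\cite{B1,B2}, reviewed in~\cite{B4}, is formulated for general reservoirs, as is Ruelle's construction of non-equilibrium steady states (NESS)~\cite{R1,R2}. We ask whether its conclusions extend to interacting reservoirs in the most regular setting: a translation invariant nearest-neighbor spin chain whose two halves are prepared at different temperatures and then joined.

A positive answer looks plausible. Such a chain has a unique KMS state at each temperature~\cite{Ar1,Ar2}, in which spatial averages obey a large deviation principle~\cite{Og}. Its Drude weights, which describe ballistic transport in linear response, always exist~\cite{Do}. Convergence to a NESS and the fluctuation theorem are known for XY chains~\cite{HA,AP,JLP}. For interacting chains, the existence of a self-similar large-time limit is the starting point of generalized hydrodynamics~\cite{BCDF,CDY} and of ballistic fluctuation theory~\cite{DM}.

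We show that the answer is negative. The fluctuation theorem can fail, and so can the much weaker statement that the mean heat transferred per unit time converges. To our knowledge, neither failure was previously known for a translation invariant chain.

Storing a computation in a translation invariant Hamiltonian is an established idea. It yields the undecidability of the spectral gap~\cite{BCLP} and of thermalization from pure product states~\cite{SM,Ma}, the latter being the closest earlier work we know. There the computer starts from a prepared configuration. Irreversible cellular automata can compute from random configurations by erasing the noise, and their Ces\`aro averages need not converge~\cite{HS}. Neither resource is available here. The dynamics is reversible, and in a Gibbs state every local configuration occurs with positive density, including damaged copies of any device placed at the junction.

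Our main new ingredient is a device that can keep running only where both temperatures are available. It drives two fronts that erase everything they meet, paying for the erasure with fuel as in Bennett's dissipative computers~\cite{Be2}. To make this discrete dynamics Hamiltonian we use Margolus' parallel version of Feynman's clock~\cite{Mar}, which is known to be a free fermion system; see also~\cite{JW}.

Section~\ref{sec:model} states the results. Section~\ref{sec:clock} reduces them to statements about reversible lattice gases. The two lattice gases we need are built in Sections~\ref{sec:pump} and~\ref{sec:lengths}, and the proofs are completed in Section~\ref{sec:proofs}.

\section{Spin chains with two temperatures}\label{sec:model}

\subsection{Description of the model}

A {\sl chain} consists of a finite dimensional Hilbert space $\cK$ and self-adjoint operators $h$ on $\cK$ and $V$ on $\cK\otimes\cK$. The local Hamiltonians
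\[
H_\Lambda=\sum_{x\in\Lambda}h_x+\sum_{x,x+1\in\Lambda}V_{x,x+1}
\]
define a $C^\ast$-dynamics $\tau$ on the quasi-local algebra over $\ZZ$. They also define dynamics on the half-chains $\{x\le0\}$ and $\{x\ge1\}$, with generators $\delta_1$ and $\delta_2$. The half-chains are the reservoirs, and $V=V_{0,1}$ couples them.

Throughout, $0<\beta_1<\beta_2$ and $\Delta_\beta=\beta_2-\beta_1$. The reference state is $\omega=\omega_1\otimes\omega_2$, where the $j$-th factor is the unique $\beta_j$-KMS state of the $j$-th reservoir. We write $\omega_t=\omega\circ\tau^t$. A NESS is a weak$^\ast$ limit point of $t^{-1}\int_0^t\omega_s\,\d s$ as $t\to\infty$. If $h$ and $V$ are real in a product basis, then complex conjugation makes the system time-reversal invariant (TRI).

\subsection{Entropy production and its fluctuations}

The heat flux into the $j$-th reservoir is $\Phi_j=-\delta_j(V)$, and the entropy production observable is $\sigma=\beta_1\Phi_1+\beta_2\Phi_2$. The mean heat current is
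\[
\cJ_t=\frac1t\int_0^t\omega_s(\Phi_2)\,\d s .
\]

The law $Q_t$ of the two-time measurement entropy production is defined by
\begin{equation}\label{eq:F}
\fF_t(\alpha)=\int_\RR\e^{-\alpha s}\,\d Q_t(s)=\omega([D\omega_{-t}:D\omega]_\alpha)
=\omega\big(\Gamma_t\,\varsigma_\omega^{-\i\alpha}(\Gamma_t^\ast)\big),\qquad\alpha\in\i\RR .
\end{equation}
Here $\varsigma_\omega$ is the modular group and $\Gamma_t$ is the unitary cocycle of the perturbation $V$; see~\cite[Lemma~2.4]{B1} and its proof. We add a superscript $L$ when the chain is restricted to $-L<x\le L$. Then $Q_t^L$ is the law of the increment of $\beta_1H_1+\beta_2H_2$ between measurements at times $0$ and $t$, where $H_1$ and $H_2$ are the Hamiltonians of the two halves.

\begin{lemma}\label{lem:basic}
$Q_t^L\to Q_t$ weakly, with convergence of all exponential moments. For each $r>0$ there is $C_r$ such that $\log\fF_t^L(\alpha)\le C_r|\alpha|t$ for all $L$, $t>0$ and $\alpha\in[-r,r]$. Moreover,
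\begin{equation}\label{eq:mean}
\frac1t\int_\RR s\,\d Q_t(s)=\frac1t\int_0^t\omega_s(\sigma)\,\d s=\Delta_\beta\cJ_t+O(1/t).
\end{equation}
\end{lemma}

\begin{proof}
By~\cite{Ar1}, $V$ is entire for the finite volume modular groups, with bounds uniform in $L$. The Dyson expansion of $\Gamma_t^\ast$ in~\eqref{eq:F} therefore gives $|\fF_t^L(\alpha)|\le\e^{Ct}$ on bounded subsets of $\mathbb{C}$. For imaginary $\alpha$ the functionals converge, because the dynamics and the Gibbs states do. Vitali's theorem gives the first claim, and convexity of $\log\fF_t^L$ gives the second. Finally, \eqref{eq:mean} follows by differentiating at $\alpha=0$ and noting that $\Phi_1+\Phi_2$ is the time derivative of $-V$.
\end{proof}

Set $P_t=Q_t(t\,\cdot\,)$. The {\sl quantum Evans--Searles theorem} is a large deviation principle (LDP) with speed $t$ for $(P_t)_{t>0}$. The PREF on an open interval $I\ni0$ requires, among other things, that
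\begin{equation}\label{eq:limit}
\boldsymbol F(\alpha)=\lim_{t\to\infty}\frac1t\log\fF_t(\alpha)
\end{equation}
exists and is differentiable on $I$. The Gallavotti--Cohen theorem, as formulated in~\cite{B3}, presupposes that $\omega_t$ converges.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For any $0<\beta_1<\beta_2$ there is a TRI chain with the following properties.
\ben
\item The mean heat current does not converge:
\[
0<\liminf_{t\to\infty}\cJ_t<\limsup_{t\to\infty}\cJ_t .
\]
Every number between these two limits equals $\omega_+(\Phi_2)$ for some NESS $\omega_+$.
\item The energy profiles $z\mapsto\omega_t(h_x+V_{x,x+1})$, $x=\lfloor zt\rfloor$, have no weak$^\ast$ limit in $L^\infty(\RR)$. The measures $P_t$ have no weak limit, and the PREF holds on no interval.
\item The limit~\eqref{eq:limit} fails to exist for some $\alpha<0$. The family $(P_t)_{t>0}$ does not satisfy an LDP on $\RR$ with any rate function.
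\een
\end{theorem}

\begin{theorem}\label{thm:undec}
Let $0<\beta_1<\beta_2$ be rational. There is an algorithm which, given a Turing machine and an input, returns a TRI chain with integer matrices $h,V$ and a rational number $j>0$ such that, for every NESS $\omega_+$,
\[
\omega_+(\Phi_2)\ge\tfrac9{10}\,j\ \text{ if the machine halts},\qquad
\omega_+(\Phi_2)\le\tfrac1{10}\,j\ \text{ otherwise}.
\]
Hence no algorithm computes the steady heat current of a chain to within a factor of two.
\end{theorem}

\begin{remark}
\ben
\item The temperature difference may be arbitrarily small. The proof also shows that Parts~(1) and~(2) persist, for the same chain, when $\beta_1$ is lowered and $\beta_2$ is raised.
\item The chains are designed for the purpose. The dimension of $\cK$ is very large and depends on the temperatures, and we make no claim that the reservoirs are ergodic. Whether ergodicity or a generic choice of interaction restores convergence is not settled here.
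\een
\end{remark}

\section{From lattice gases to spin chains}\label{sec:clock}

\subsection{Automata}

Consider cells $x\in\ZZ$, each carrying a {\sl ground symbol} from a finite set $\cG$ and a fixed number of bits. A {\sl gate} is a permutation of the configurations of a finite interval of cells that conserves the number of bits equal to one. A {\sl layer} applies one gate on a periodic family of disjoint intervals. An {\sl automaton} $\sA$ is a finite product of layers. For example, shifting two tracks $u$ and $v$ by one cell in opposite directions is an automaton: exchange all $u_x$ with $v_{x+1}$, and then all $u_x$ with $v_x$.

For $n\in\ZZ$, let $J_n$ be the net number of ones that $\sA^n$ moves from $\{x\le0\}$ to $\{x\ge1\}$. This local function of the configuration does not depend on how $\sA^n$ is factored into gates, and $|J_n-J_{n'}|\le C|n-n'|$.

The initial configuration has a product law $\mu$. Ground symbols are uniform, and each bit equals one with probability $\rho_1$ if $x\le0$ and $\rho_2$ if $x\ge1$. We call $\mu$ {\sl $\epsilon$-sharp} if $\rho_1\ge1-\epsilon$ and $\rho_2\le\epsilon$.

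\subsection{The Hamiltonian realization}

With $f_j(\varepsilon)=(1+\e^{\beta_j\varepsilon})^{-1}$, set
\[
\nu=\frac1{2\pi}\int_0^4(f_1-f_2)\,\d\varepsilon>0,\qquad
\nu'=\frac1{2\pi}\int_0^4\varepsilon(f_1-f_2)\,\d\varepsilon\in\,]0,4\nu].
\]

\begin{proposition}\label{prop:clock}
There are random variables $(\xi_t,n_t)\in\RR\times\ZZ$, depending only on $\beta_1,\beta_2$, with the following properties.
\ben
\item As $t\to\infty$, $n_t/t\to\nu$ in $L^2$ and $\EE\xi_t/t\to\Delta_\beta\nu'$.
\item For some $C>0$, $\EE\e^{2|n_t|}\le2\e^{Ct}$, and $\EE\e^{a\xi_t}\le\e^{C|a|t}$ for $|a|\le1$.
\item For any automaton and any positive integers $E,K$, there is an explicit TRI chain with integer matrices for which $Q_t$ is the law of
\[
\xi_t+\Delta_\beta E\,J_{2n_t}.
\]
Here $(J_n)$ is independent of $(\xi_t,n_t)$, and $\mu$ is given by $\rho_j/(1-\rho_j)=K\e^{-\beta_jE}$.
\een
\end{proposition}

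For every $\epsilon>0$ and every large enough $E$, an integer $K$ between $\epsilon^{-1}\e^{\beta_1E}$ and $\epsilon\,\e^{\beta_2E}$ makes $\mu$ $\epsilon$-sharp. By~\eqref{eq:mean}, the chain in Part~(3) satisfies
\begin{equation}\label{eq:current}
\cJ_t=\nu'+\frac Et\,\EE J_{\lfloor2\nu t\rfloor}+o(1).
\end{equation}

\begin{proof}
{\bf(a) Reduction to one gate.} Group the cells $r(i-1)<x\le ri$ into a site $i$, where $r$ is a multiple of all periods of $\sA$ and exceeds the sum of the gate lengths of its layers. For a two-site gate $g$, let $\sL_0(g)$ apply $g$ on all pairs $(2i,2i+1)$, and let $\sL_1(g)$ apply it on all pairs $(2i-1,2i)$.

Postpone the gates that cross a bond $(2i,2i+1)$, together with all gates in their causal future. This gives $\sA=\sL_0(g'')\sL_1(g')$. Since $\sA$ commutes with the shift by one site, also $\sA=\sL_1(g'')\sL_0(g')$. Therefore, with $g=g'g''$,
\begin{equation}\label{eq:brick}
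\sL_1(g)\sL_0(g)=\sL_1(g')\,\sA^2\,\sL_1(g')^{-1}.
\end{equation}
The layer $\sL_1(g')$ preserves $\mu$ and moves nothing across the bond $(0,1)$. So the number of ones transferred by the $n$-th power of~\eqref{eq:brick} has the law of $J_{2n}$.

{\bf(b) The chain.} Let $q(a)$ be the number of ones in a site configuration $a$. Let $\Sigma$ be the set of pairs formed by such an $a$ and a word of length $q(a)$ in $K$ letters. Lift $g$ to a permutation $G$ of $\Sigma^2$ by concatenating the two words and splitting the result at the appropriate place. On $\cK=\mathbb{C}^2\otimes\ell^2(\Sigma)$, the product of a {\sl clock} and a {\sl register}, set
\[
h=2|1\rangle\langle1|\otimes1+1\otimes Eq,\qquad
V=|01\rangle\langle10|\otimes G+|10\rangle\langle01|\otimes G^\ast .
\]
Thus $G$ is applied whenever a clock particle hops to the right. Dropping the register leaves an XX chain with one-particle spectrum $[0,4]$. We mark its Hamiltonians with a superscript XX.

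{\bf(c) Decoupling the clock.} We work on $-L<x\le L$. Every clock configuration $\eta$ is reached by right hops from the configuration with the same particles packed to the left. Let $W_\eta$ be the ordered product of the corresponding gates. It does not depend on the sequence of hops. Indeed, two different possible last hops occur on disjoint bonds, so their gates commute, and we conclude by induction on the number of hops.

Put $W=\sum_\eta|\eta\rangle\langle\eta|\otimes W_\eta$, and define $W^0$ by the same construction on the two halves separately. If $q_j$ is the sum of $q$ over the $j$-th half, then
\[
W^\ast HW=H^{\rm XX}+E(q_1+q_2),\qquad (W^0)^\ast H_jW^0=H_j^{\rm XX}+Eq_j .
\]
The permutation $(W_\eta^0)^{-1}W_\eta$ is unchanged by hops within a half. It therefore equals $W_{\eta(k,l)}$, where $k,l$ are the particle numbers of the halves and $\eta(k,l)$ has each half packed to the left.

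Now conjugate by $W^0$. The initial state becomes the product of the XX reference state and a classical law on the register, whose image on forgetting the words is $\mu$. Compute $Q_t^L$ in the basis $\psi\otimes|a\rangle$, where $a$ is a register configuration and $\psi$ is a joint eigenvector of the $H_j^{\rm XX}$ and of the two particle numbers. The transition probability from $(\psi,a)$ to $(\psi',a')$ is
\[
|\langle\psi',\e^{-\i tH^{\rm XX}}\psi\rangle|^2\quad\text{if }a'=W_{\eta(k',l')}W_{\eta(k,l)}^{-1}a,
\]
and zero otherwise. The entropy production is thus the XX entropy production $\xi_t^L$, plus $\Delta_\beta E$ times the number of ones transferred in the register. Put $n_t^L=l'-l$.

{\bf(d) The transfer.} Suppose that $\eta'$ has $n$ more particles on the right than $\eta$, and the same total number. Hops within a half preserve the law of the register and transfer nothing. To compute the law of the transfer under $W_{\eta'}W_\eta^{-1}$, we may therefore rearrange each half of $\eta$ and of $\eta'$. For $n\ge0$, make them read $1^n|0^n$ and $0^n|1^n$ around the central bond and agree elsewhere. For $n<0$, exchange the two roles. This shows that the law depends only on $n$, and not on $L,\eta,\eta'$.

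To identify it, take $L\gg|n|$ and put a particle on each even site. Perform all available right hops, alternately on the bonds of $\sL_0$ and of $\sL_1$; for $n<0$ use left hops, in the opposite order. Near the center this applies the $n$-th power of~\eqref{eq:brick}. By~(a), the law is that of $J_{2n}$.

{\bf(e) Statistics of the clock.} Lemma~\ref{lem:basic} gives the bound in~(2) for $\xi_t^L$. Let $N_2$ be the number of clock particles on the right. Conjugating $H^{\rm XX}$ by $\e^{\pm N_2}$ changes only the central bond, so
\[
\EE\e^{\pm2n_t^L}\le\|\e^{\pm N_2}\e^{-\i tH^{\rm XX}}\e^{\mp N_2}\|^2\le\e^{Ct}.
\]
Take for $(\xi_t,n_t)$ any limit in law as $L\to\infty$. This proves~(2) and~(3).

The limits of the means in~(1) are given by the Landauer--B\"uttiker formula~\cite{AJPP}, with transmission probability one on $[0,4]$. The first two moments of $n_t^L$ are those of $N_2(t)-N_2$. After the Jordan--Wigner transformation this operator is $\d\Gamma(D_t)$, where $\|D_t\|\le1$ and, since the current has rank two, $\|D_t\|_1\le2t$. Its variance in a gauge-invariant quasi-free state is at most $\|D_t\|_2^2\le2t$. This proves~(1).
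\end{proof}

\section{An automaton with a programmable current}\label{sec:pump}

\subsection{Timers}

A {\sl timer} has a finite alphabet $\cT$ with a blank $\circ$. Some non-blank symbols are called {\sl pumps}, and each pump is either {\sl open} or {\sl closed}. A step of the timer is a finite product of layers on $\cT^\ZZ$, whose gates act on one or two cells and fix blank configurations. The timer comes with an initial configuration and an integer $\ell$ such that:

\begin{quote}
{\bf(T1)} For every $k\ge0$, the cells $|x|\ge\ell+k-20$ are blank throughout the first $k$ steps.

{\bf(T2)} Initially and after each step, there is a pump at the origin and nowhere else.
\end{quote}

In particular $\ell>20$. Let $p_n$ be the number of $k\in\{0,\dots,n-1\}$ for which the pump is open after $k$ steps.

\begin{proposition}\label{prop:pump}
From a timer one can compute an automaton, an integer $N\ge400$ and a number $\epsilon>0$ such that, for every $\epsilon$-sharp $\mu$,
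\[
\limsup_{n\to\infty}\frac1n\left|\frac{\EE J_n}{42N}-p_n\right|\le\frac1{20}.
\]
\end{proposition}

The mechanism is as follows. Two slow, dense lanes bring ones from the left and zeros from the right to the pump. The pump combines them into fuel, which two fast lanes carry to two fronts. The fronts erase the ground, including all other pumps, before the slow lanes can be spoiled appreciably. Between the fronts, the timer runs without error.

\subsection{Construction}

Let $\cG$ consist of $\cT$, two {\sl fronts} $\triangleright$ and $\triangleleft$, and $D$ {\sl inert} symbols. Set
\[
D=200(2\ell+1)(|\cT|+2),\qquad M=400(\ell+64),\qquad N=M+|\cG|^2 .
\]
A {\sl word} is an element of $\{0,1\}^N$. It is {\sl full} if all its bits are one and {\sl empty} if all are zero. The word $e_i$ has a single one, at position $i$, and $\bar e_i$ is its complement.

The bits form four lanes of words. The fast lanes $u_x,v_x$ are indexed by $x\in\ZZ$, and the slow lanes $a_y,b_y$ by $y\in M^{-1}\ZZ$. Words at position $y$ are stored in the cell $\lceil y\rceil$. The {\sl mirror image} of a rule is obtained by reflecting space and exchanging $u$ with $v$, $a$ with $b$, $\triangleright$ with $\triangleleft$, and zeros with ones.

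\paragraph{Ticks.} A tick shifts $u,v,a,b$ by $1,-1,1/M,-1/M$ respectively. Then, at every cell $x$ carrying a pump, it does the following in order:
\ben
\item exchange $u_x$ with $b_x$, and $v_x$ with $a_x$;
\item exchange the first bits of $u_x$ and $v_x$;
\item if the pump is open, exchange $a_x$ with $b_x$.
\een
A pump that receives a full $a_x$ and an empty $b_x$ thus emits the fuel $u_x=e_1$, $v_x=\bar e_1$. A tick is its own mirror image.

\paragraph{Front gates.} Fix an injection $\kappa:\cG^2\to\{2,\dots,N\}$. The {\sl right gate} at $x$ acts on the ground at $x,x+1,x+2$ and on $u_x$. For all $\gamma,\gamma'\in\cG$ it exchanges
\begin{equation}\label{eq:front}
(\triangleright,\gamma,\gamma';\,e_1)\longleftrightarrow(\circ,\triangleright,\gamma'';\,e_{\kappa(\gamma,\gamma')}),
\qquad
\gamma''=\begin{cases}\triangleleft&\text{if }(\gamma,\gamma')=(\triangleleft,\circ),\\ \gamma'&\text{otherwise},\end{cases}
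\end{equation}
and it fixes all other configurations. A front therefore erases its neighbor, except that an opposing front backed by a blank is pushed back. The {\sl left gate} at $x$ is the mirror image, acting on the ground at $x-2,x-1,x$ and on $v_x$. Let $\mathsf R_r$ apply the right gate at all $x\equiv r$ modulo $3$, and let $\mathsf R'_r$ be its mirror image.

\paragraph{The seed gate.} This gate acts on the cells $[-\ell,\ell]$. There are $D^{2\ell+1}$ {\sl trigger} patterns. In these the ground is inert, all words at positions in $[-\ell,0]$ are full, and all words at positions in $]0,\ell]$ are empty. To each trigger we associate a {\sl seed} by making three changes:
\begin{itemize}
\item the ground becomes $\triangleleft$ at $-\ell$ and $\triangleright$ at $\ell$, with the initial timer configuration in between;
\item $u_x=e_1$ and $v_{-x}=\bar e_1$ for $0\le x\le\ell$;
\item the $M$ words $a_y$, $0<y\le1$, receive $N$ ones in total, in a pattern that encodes the trigger.
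\end{itemize}
The encoding exists because $\binom{MN}{N}\ge2^N\ge D^{2\ell+1}$. The second change removes $N$ ones and the third restores them. The seed gate exchanges each trigger with its seed and fixes everything else. The seed layer applies it on all translates of $[-\ell,\ell]$ by $(2\ell+1)\ZZ$.

\paragraph{The automaton.} Extend the timer gates by the identity whenever a symbol outside $\cT$ is involved. One {\sl cycle} $\sA$ has fourteen stages, {\sl each followed by three ticks}: the seed layer, then the {\sl round}
\[
\mathsf R_0,\ \mathsf R'_0,\ \mathsf R_1,\ \mathsf R'_1,\ \mathsf R_2,\ \mathsf R'_2
\]
performed twice, and finally one timer step. A cycle contains $42$ ticks.

\subsection{The cleared zone}

Fix an integer $c\ge2\ell+30$ such that one cycle propagates information by at most $c/2$ cells. A {\sl defect} of the initial configuration is a zero in a cell $x\le0$ or a one in a cell $x\ge1$. Call the configuration {\sl good} if the ground is inert on $[-\ell,\ell]$ and, for every $r\ge1$, the cells $-r<x\le r$ contain at most $r/(100c)$ defects.

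By the choice of $D$, the first condition fails with probability at most $1/200$. By the maximal ergodic inequality, the second fails with probability at most $400c(M+1)N\epsilon$. We choose $\epsilon$ to make this $1/200$ as well. The following lemma is deterministic.

\begin{lemma}\label{lem:zone}
Start from a good configuration. For every $n\ge1$:
\ben
\item From the first seed layer to the end of cycle $n$, the ground carries $\triangleleft$ at a cell $-Y<0$ and $\triangleright$ at a cell $X>0$. Between them it agrees with the timer evolving alone.
\item At the end of cycle $n$, $X,Y\ge\ell+n$.
\item During the first $n$ cycles, lane $v$ brings at most $43n+\ell+1$ ones to the origin, and lane $u$ brings at most that many zeros.
\een
\end{lemma}

\begin{proof}
We use induction on $n$, for all good configurations at once, and call $[-Y,X]$ the {\sl zone}. We treat the right front. The argument does not use the order of the layers within a round, so its mirror image applies to the left front.

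{\bf(a) The zone survives cycle $n$.} For $n=1$, the central block has no defects, and the seed layer creates the zone with $X=Y=\ell$. For $n>1$, the zone is longer than a block. No block meeting it can then be a trigger or a seed, so the seed layer acts only outside the zone.

Suppose that the seven cells behind $X$ are blank. By~\eqref{eq:front}, the front gates that can change the ground of the zone near $X$ are the following.
\begin{itemize}
\item The right gate at $X$ advances the front if and only if $u_X=e_1$.
\item The right gate at $X-1$ may move it back, but only if $u_{X-1}\ne e_1$.
\item The left gate at $X+1$ may turn $(\circ,\triangleright,\triangleleft)$ into $(\triangleright,\triangleleft,\circ)$.
\item The left gate at $X+2$ may turn $(\triangleright,\triangleleft,\circ)$ into $(\circ,\triangleright,\triangleleft)$. In all other cases it leaves $\triangleright$ at $X$.
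\end{itemize}
We call the last two moves {\sl intrusions}. In every case the front survives, moves by at most one cell, and leaves a blank behind when it advances.

A cycle has twelve front layers, so throughout cycle $n$
\begin{equation}\label{eq:margin}
X\ge\ell+n-13 .
\end{equation}
By~(T1), the seven cells behind $X$ are indeed always blank. Timer gates involving a front are trivial, so the timer evolves as if alone. This proves~(1).

{\bf(b) Counting ones.} Up to the end of cycle $n$, events within distance two of the zone depend only on the initial cells $-cn<x\le cn$. We may remove all other defects. The configuration remains good and now has at most $n/100$ defects.

After $i$ ticks, let $Z_i$ be the number of ones in the words
\[
u_x\ (x\ge0),\qquad v_x\ (x>0),\qquad b_y\ (y>0),\qquad a_y\ (y>1+i/M),
\]
plus the number of ones that lane $v$ has already brought to the origin. We evaluate $Z_0$ just after the first seed layer.

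Front gates conserve the number of ones in each word. Pumps and seed gates to the right of the zone involve only counted words, since $X>1+i/M$ by~\eqref{eq:margin}. Those to the left involve none. At each tick, the central pump copies the incoming word of $b$ into $u_0$, except for one bit. Hence
\begin{equation}\label{eq:Z}
Z_i\le Z_0+i\le\ell+1+\frac n{100}+i\qquad(0\le i\le42n).
\end{equation}
This proves~(3).

{\bf(c) Intrusions are rare.} An intrusion uses a word of $v$ with $N-1$ ones. During the next three ticks this word meets no pump and passes behind the front. It then moves three cells per stage while the front moves at most one, so it stays unchanged until it reaches the origin. Different intrusions therefore use different words, all counted in $Z_{42n}$. The number of intrusions in the first $n$ cycles is at most
\[
\frac{Z_{42n}}{N-1}\le\frac{(\ell+44)n}{N-1}\le\frac n4 .
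\]

{\bf(d) Bad fuel is rare.} Say that a word of $u$ is {\sl read} when a right gate at $X-1$ or $X$ is applied to it. Three ticks later it is ahead of the front, and it stays ahead. So each word is read at most once. For the same reason, at all earlier stages it was at least two cells behind the front. It is therefore unchanged since it left the central pump or was created by the seed.

It follows that a word other than $e_1$ is read at most once for each {\sl bad tick}, meaning a tick at which the central pump receives a non-empty $b_0$ or a non-full $a_0$.

Let $k=\lfloor42n/M\rfloor<n$. The words of $b$ that reach the origin in the first $n$ cycles start at positions below $k+1$. After cycle $k$ they are behind the front, by~\eqref{eq:margin} for the cycles $k+1,\dots,n$, and so they no longer change before arriving.

If $k\ge1$, those still to arrive contain at most $Z_{42k}\le(\ell+43)k+n/100$ ones. The last bound also holds for $k=0$, because the seed puts no ones into $b_y$, $y>0$. The mirror bound holds for the zeros of $a$. Counting all of the first $42k$ ticks as bad, we find at most
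\[
42k+2(\ell+43)k+\frac n{50}\le\frac{84(\ell+64)}M\,n+\frac n{50}\le\frac n4
\]
bad ticks in the first $n$ cycles.

{\bf(e) The front advances.} Call an intrusion, or the reading of a word other than $e_1$, a {\sl fault}. In a round without faults the front never retreats. It advances at least once, since the round tries all three residues. In a round with $f\ge1$ faults, its displacement is at least $-f\ge1-2f$. By~(c) and~(d), the first $2n$ rounds contain at most $n/2$ faults. Hence $X\ge\ell+2n-n$, which is~(2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pump}}

Write $|w|$ for the number of ones in a word $w$. Only the shifts and the central seed gate move ones across the bond $(0,1)$. For a good configuration this seed gate acts once, so
\[
J_n=\sum_{i=1}^{42n}\big(|u_0^{\rm out}|-|b_0^{\rm in}|+|a_0^{\rm out}|-|v_0^{\rm in}|\big)+O(1),
\]
where ``in'' and ``out'' refer to the central pump at tick $i$.

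The first difference is at most one in absolute value. The second is zero when the pump is closed, and equals $|u_0^{\rm in}|-|v_0^{\rm in}|$ when it is open. There are $42p_n+O(1)$ open ticks. Lemma~\ref{lem:zone}(3) gives
\[
|J_n-42Np_n|\le42n+86n+O(1),
\]
uniformly over good configurations.

For any configuration, a tick transfers at most $2N$ ones and the seed gate at most $N+\ell$. Thus $|J_n-42Np_n|\le4\cdot42Nn$ always. Since good configurations have probability at least $99/100$, the limit superior in the proposition is at most $4/N+4/100\le1/20$. \qed

\subsection{Two timers}\label{ssec:timers}

Both timers consist of finitely many tracks, each with an integer velocity. A step shifts the tracks and then applies an on-site permutation that fixes the blank. To realize the shifts by gates, pair each moving track with an extra blank track of opposite velocity. The pump sits at the origin on a track of velocity zero and is initially closed. In both cases the non-blank cells spread at speed at most one, up to a bounded error, so~(T1) holds with an explicit $\ell$.

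\paragraph{The oscillating timer.} Take a marker track of velocity $1$ and two shuttle tracks of velocities $\pm3$. At a marker or a pump, exchange the shuttle tracks. Switch a pump between open and closed if exactly one shuttle is present.

Start with the marker at $2$ and a right-moving shuttle at $0$. A shuttle that leaves the origin when the marker is at $2^r$ meets it at $3\cdot2^{r-1}$, and returns when the marker is at $2^{r+1}$. The pump therefore switches at the steps $2^r-2$, $r\ge2$, and
\begin{equation}\label{eq:osc}
\liminf_{n\to\infty}\frac{p_n}n=\frac13,\qquad\limsup_{n\to\infty}\frac{p_n}n=\frac23 .
\end{equation}

\paragraph{The halting timer.} Any Turing machine with an input can be effectively converted into a reversible one-tape machine with an input that halts in the same cases~\cite{Be1,MSG}. In such a machine each state $p$ has a direction $d(p)\in\{-1,0,1\}$. A step moves the head by $d(p)$ and applies an injective partial map to the pair (state, scanned symbol). The machine halts when this map is undefined.

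Use a tape track of velocity zero and three head tracks, with the state $p$ on the head track of velocity $d(p)$. When the machine halts in state $p$, replace the head by two messengers labeled $p$, moving in opposite directions. A messenger opens the pump when it meets it or is created on it, and does nothing elsewhere. These rules are injective on the cell states that occur, so they extend to a permutation. For this timer, $p_n/n\to1$ if the machine halts, and $p_n=0$ otherwise.

\section{An automaton with exceptional length scales}\label{sec:lengths}

Oscillation of the typical current does not by itself exclude an LDP. We now construct an automaton in which the cost of a large current depends on the time scale.

\begin{proposition}\label{prop:lengths}
Let $R,m\ge2$ and $S\ge6$ be integers, and set $L_k=(3^{mk+1}+1)/2$ for $k\ge0$. There are an automaton and a positive integer random variable $\cL$, with $\EE\e^{\cL/6}<\infty$, such that:
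\ben
\item $|J_n|\le\min\{|n|,5S\cL\}$ for all $n\in\ZZ$.
\item If $\cL$ is not one of the $L_k$, then $|J_n|\le10\cL+4|n|/(R-1)$ for all $n\in\ZZ$.
\item Suppose that $\mu$ is $(10S)^{-1}$-sharp and $k$ is large. With probability at least $(64RSm)^{-L_k}$, one has $J_n\ge SL_k/2$ for all $n\in[SL_k,\frac32SL_k]$.
\een
\end{proposition}

\subsection{Construction}

The ground has a fast track and a slow track. Each carries one of two symbols $\mathsf l,\mathsf r$, or a particle $P$. A particle has a direction $\pm$. A slow particle also has counters $\phi\in\ZZ_R$, $j\in\ZZ_m$ and $i\in\ZZ_S$.

A bond is {\sl open} if each track reads $\mathsf{ll}$, $\mathsf lP$, $P\mathsf r$ or $\mathsf{rr}$ on it. Otherwise it is a {\sl wall}. The walls cut $\ZZ$ into {\sl segments}, each containing at most one particle of each kind. Let $\cL$ be the length of the segment containing the cell $0$. Inspection of the fast track shows that a bond is open with probability at most $3/8$, and disjoint bonds are independent. So $\cL=L$ has probability at most $L(3/8)^{(L-1)/2}$, and $\EE\e^{\cL/6}<\infty$.

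To {\sl move} a track, exchange $P^+\mathsf r$ with $\mathsf lP^-$ on all open bonds, keeping the counters, and then reverse all directions. A particle thus advances by one cell, or turns around if it faces a wall. The walls do not change, because a particle has the same admissible left neighbor as $\mathsf l$ and the same admissible right neighbor as $\mathsf r$.

Each cell has two {\sl belt} bits, labeled $\pm$, and $4S$ {\sl storage} bits, labeled by $\ZZ_S\times\{\pm\}\times\{1,2\}$. To move the belt, exchange on each open bond $(x,x+1)$ the $+$ bit at $x$ with the $-$ bit at $x+1$, and then exchange the two belt bits of each cell. In a segment of length $L$, the $2L$ belt bits circulate on a loop.

One step of the automaton does the following.
\ben
\item Increase $\phi$ by one if the slow particle faces a wall. Move the slow track once and the fast track twice.
\item Suppose that both particles of a segment of length at least two are in the same cell, and that $\phi=0$.
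\begin{itemize}
\item In an interior cell, reverse the fast particle and add the slow particle's direction to $j$.
\item In an end cell, reverse both particles if $j=0$. If this happens in the first cell and the new directions are (fast $-$, slow $+$), also increase $i$ by one.
\end{itemize}
\item At each slow particle, with direction $w$, exchange the storage bit $(i,w,1)$ with the belt bit $-w$. Move the belt. Then make the same exchange with the storage bit $(i,w,2)$.
\een
Each operation is a finite product of layers.

\subsection{Proof of Proposition~\ref{prop:lengths}}

At most one bit crosses a bond in each direction per step, and a segment of length $L$ has at most $5SL$ bits. This proves~(1).

Number the cells of a segment $x=1,\dots,L$ and use the coordinate $d=2x-1$. Suppose that the particles leave a common position $d$ with directions (fast $-$, slow $+$). After $s$ steps they are at $|d-4s|$ and $d+2s$, as long as the slow particle has not turned at the wall. They next meet at $3d$, both moving right.

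Immediately after an increase of $i$, the particles leave $d=1$ in this way, with $\phi=j=0$. They meet at $3,9,27,\dots$, and they reach $3^r$ with $j=r-1$. So rule~(2) reverses the slow particle in the last cell exactly when $2L-1=3^r$ with $r\equiv1$ modulo $m$, that is, when $L$ is one of the $L_k$.

For any other $L$, the slow particle turns at the wall and $\phi$ becomes $1$. Rule~(2) is then inactive until $R-1$ further reflections have occurred. Successive increases of $i$ are therefore at least $(R-1)L$ steps apart. During $|n|$ steps, $i$ takes at most $2+|n|/((R-1)L)$ values. Only the $2L$ belt bits, and $4L$ storage bits for each of these values, can change. If a particle is missing, $i$ never changes and the same bound holds. This proves~(2).

Now let $L=L_k$. Consider the event that $]-\lfloor L/2\rfloor,\lceil L/2\rceil]$ is a segment, that its particles are in a given state following an increase of $i$, and that all its bits are one for $x\le0$ and zero for $x\ge1$. Since $|\cG|\le16RSm$, each cell has the required content with probability at least $(32RSm)^{-1}$. Including the two walls, the event has probability at least $(64RSm)^{-L}$.

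On this event the particles retrace their meetings after reversing in the last cell. They return to the first cell with $j=0$, and $i$ increases. Call the steps $r(L-1)\le n<(r+1)(L-1)$ the $r$-th {\sl pass}. The label $(i,w)$ used in rule~(3) is constant during a pass, and it differs for $r=0,\dots,2S-1$.

A pass with $r\ge1$ makes $2L-2$ exchanges, with consecutive bits of the belt, and exactly one bit is skipped at each reversal. So the belt bit used in the $p$-th exchange of a pass, $p\le2L-3$, is next used in the $(p+1)$-th exchange of the following pass. A bit withdrawn from storage is thus stored during the next pass at the mirror position in the segment, up to one cell.

Consequently, each pass $2\le r<2S$ stores $L-O(1)$ ones in the right half of the segment, where they remain at least until step $2S(L-1)$. This half initially contained only zeros. For $SL\le n\le\frac32SL$ and large $L$, we get $J_n\ge(S-2)(L-O(1))\ge SL/2$. \qed

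\section{Proofs of the main results}\label{sec:proofs}

Apply Propositions~\ref{prop:clock} and~\ref{prop:pump} to a timer, with $E$ and $K$ chosen to make $\mu$ $\epsilon$-sharp. Set $j_\ast=84NE\nu$. By~\eqref{eq:current}, the resulting chain satisfies
\begin{equation}\label{eq:prog}
\limsup_{t\to\infty}\left|\frac{\cJ_t-\nu'}{j_\ast}-\frac{p_n}n\right|\le\frac1{20},\qquad n=\lfloor2\nu t\rfloor .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:undec}}

Use the halting timer. The current of any NESS is a limit point of $\cJ_t$, and $0<\nu'\le j_\ast/1000$. By~\eqref{eq:prog}, this current is at least $0.95\,j_\ast$ if the machine halts, and at most $0.051\,j_\ast$ otherwise. All our choices are effective, and one can compute a rational $j\in[0.9\,j_\ast,j_\ast]$. An approximation of the current to within a factor of two would decide halting. \qed

\subsection{Proof of Theorem~\ref{thm:main}(1)--(2)}

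The chain is the tensor product of two non-interacting chains. The first is obtained as above from the oscillating timer. The second is obtained from Propositions~\ref{prop:clock} and~\ref{prop:lengths}, with parameters fixed in Section~\ref{ssec:ldp}. The mean currents of the two chains add, and $Q_t$ is the convolution of their entropy production laws.

For the second chain, $|\EE J_n|\le5S\,\EE\cL<\infty$, so its current converges to $\nu'$. By~\eqref{eq:osc} and~\eqref{eq:prog}, the limits inferior and superior of $(\cJ_t-2\nu')/j_\ast$ lie within $1/20$ of $1/3$ and $2/3$ respectively. Since $t\mapsto\cJ_t$ is continuous, every intermediate value is a limit point. Weak$^\ast$ compactness provides a NESS with that current. This proves~(1).

Energy conservation gives
\[
t\cJ_t=\sum_{x\ge1}(\omega_t-\omega)(h_x+V_{x,x+1}).
\]
The state $\omega$ is invariant under the decoupled dynamics. By the Lieb--Robinson bound, the terms with $x>Ct$ therefore contribute $o(1)$ for large enough $C$. Weak$^\ast$ convergence of the profiles would thus imply convergence of $\cJ_t$.

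By~\eqref{eq:mean} and the moment bounds of Lemma~\ref{lem:basic}, weak convergence of $P_t$ would imply it too. Finally, suppose that~\eqref{eq:limit} exists near $0$ and is differentiable at $0$. By convexity, the derivatives of $t^{-1}\log\fF_t$ at $0$ converge, and again so does $\cJ_t$. Each of these conclusions contradicts~(1), which proves~(2). \qed

\subsection{Proof of Theorem~\ref{thm:main}(3)}\label{ssec:ldp}

From now on $E$, $J_n$ and $n_t$ refer to the second chain. The measure $Q_t$ is the law of $\zeta_t+\Delta_\beta EJ_{2n_t}$, where $\zeta_t$ is the sum of $\xi_t$ and the entropy production of the first chain. The pair $(\zeta_t,n_t)$ is independent of $(J_n)$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:clock}(2), there are $A,C_0>0$, independent of $R,S,m,E$, such that
\begin{equation}\label{eq:tails}
\EE\big(\e^{|n_t|};\,2|n_t|>At\big)\le2,\qquad\EE\e^{a\zeta_t}\le\e^{C_0|a|t}\quad(|a|\le1).
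\end{equation}

Set $\lambda=1/120$ and choose $R$ with $4A/(R-1)\le\nu/5$. Given $S$, let $m\ge2$ be minimal with $3^m\ge50AS/\nu$. Take $S\ge6$ so large that
\[
\frac8{5S}\log(64RSm)\le\frac\lambda{10}.
\]
Finally, choose $E$ and $K$ so that $\mu$ is $(10S)^{-1}$-sharp and $a=\lambda/(\Delta_\beta E)$ satisfies $a\le1/2$ and $(C_0+1)a\le\lambda\nu/10$. Then
\[
\fF_t(-a)=\EE\exp(a\zeta_t+\lambda J_{2n_t}).
\]

First let $t=5SL_k/(8\nu)$, with $k\to\infty$. With probability tending to one, $2n_t\in[SL_k,\frac32SL_k]$ and $\zeta_t\ge-(C_0+1)t$. Since $SL_k/2=4\nu t/5$, Proposition~\ref{prop:lengths}(3) gives
\[
\frac1t\log\fF_t(-a)\ge\Big(\frac45-\frac1{10}-\frac1{10}\Big)\lambda\nu-o(1)=\frac35\lambda\nu-o(1).
\]

Next let $t=25SL_k/\nu$. Then $5SL_k=\nu t/5$ and $L_{k+1}\ge3^mL_k/2\ge At$. We claim that
\[
|J_n|\le10\cL+\frac{\nu t}5\qquad\text{for }|n|\le At.
\]
If $\cL\le L_k$ or $\cL\ge L_{k+1}$, this follows from Proposition~\ref{prop:lengths}(1). In between, it follows from Part~(2). For $|n|>At$ we use $|J_n|\le|n|$ and~\eqref{eq:tails}. Together these bounds give
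\[
\EE\e^{2\lambda J_{2n_t}}\le\e^{2\lambda\nu t/5}\,\EE\e^{\cL/6}+2 .
\]
By the Cauchy--Schwarz inequality,
\[
\frac1t\log\fF_t(-a)\le C_0a+\frac{\lambda\nu}5+o(1)\le\frac3{10}\lambda\nu+o(1).
\]
Hence the limit~\eqref{eq:limit} does not exist at $\alpha=-a$.

By Lemma~\ref{lem:basic}, $t^{-1}\log\fF_t(\alpha)$ is bounded above for every real $\alpha$. The family $(P_t)$ is therefore exponentially tight and satisfies the moment condition of Varadhan's lemma~\cite[Theorem~4.3.1]{DZ}. An LDP would force~\eqref{eq:limit} to exist for every real $\alpha$, so none holds. \qed

\subsection{Comparison with the spin--fermion model}

In~\cite{B3}, $\fF_t(\alpha)$ is a matrix element of a quantum transfer operator, and the limit~\eqref{eq:limit} is given by an isolated dominant resonance. The coupling of any spin chain is entire for the modular group, so the transfer operators of~\cite{B2} are defined here too, for all complex $\alpha$. Theorem~\ref{thm:main} shows that this regularity does not yield the resonance asymptotics, even when combined with translation and time-reversal invariance. A fluctuation theorem for general interacting reservoirs needs an additional hypothesis on their dynamics.

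\end{document}
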